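# Exact interleaving and convergent rescaling of sub-system Lyapunov spectra

Claude

*Autonomous unpublished manuscript*

**Abstract.** Carretero-González, Ørstavik, Huke, Broomhead and Stark observed that the Lyapunov spectra of consecutive sub-systems of a lattice interleave, and that after rescaling they approximate the whole spectrum. Their proofs cover orbits with spatially constant multipliers. We treat general orbits. For a one-dimensional coupled map lattice, we prove that interleaving holds along every orbit with positive multipliers if and only if the coupling polynomial has only real zeros. We show that it fails for suitable orbits of the logistic lattice and of higher-dimensional lattices. We then modify the sub-system computation so that it retains the couplings across the boundary. The rescaled result bounds the entropy and Lyapunov dimension from above and converges to the spectrum of the infinite lattice. This holds in every dimension and every translation-invariant state. For hyperbolic lattices, differences of these estimates converge exponentially fast.

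## I. Introduction

Lattices of coupled maps are among the simplest models of spatio-temporal chaos. The instability of a lattice with $N$ variables is described by its Lyapunov spectrum (LS), $\lambda_1\ge\dots\ge\lambda_N$. A convenient way to encode the LS is the convex function

$$\Phi(s)=\frac1N\sum_{j=1}^N(\lambda_j-s)_+ ,\tag{1}$$

whose slope counts the exponents above $s$. The sum $h$ of the positive exponents, which bounds the Kolmogorov–Sinai entropy, and the Kaplan–Yorke dimension $D_L$ are given by

$$\frac hN=\Phi(0),\qquad \frac{D_L}N=\inf_{s<0}\frac{\Phi(s)}{|s|}.\tag{2}$$

A direct computation of the LS costs $O(N^3)$ operations per time step. It is therefore common to keep only an $N_s\times N_s$ block of each Jacobian and to rescale the resulting exponents [1,2]. Carretero-González et al. [1] proposed the rescaling factor $(N+1)/(N_s+1)$ and noticed that consecutive sub-system spectra interleave. They derived both properties for homogeneous orbits of a diffusive chain and tested them numerically elsewhere. They left open the conditions under which interleaving occurs.

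To our knowledge this question has not been answered since. Gantmacher and Krein proved interlacing for a *single* totally positive matrix [3,4], and total positivity has been applied to time-dependent tridiagonal systems of a fixed size [5]. Here, however, every factor of a product is truncated, so the truncated product is not a sub-matrix of the full one.

As for rescaling, Ruelle obtained extensive upper bounds for fluids [6]. Sinai defined the spectrum of an infinite system by taking the volume limit before the time limit [7], and Bowen, Hayes and Lin gave a general ergodic theory of such continuous spectra [8]. Olbrich, Hegger and Kantz bounded entropy densities by local conditional entropies of the state [9]. These works do not provide a sub-system Jacobian computation that converges in every state.

We give a necessary and sufficient condition for interleaving (Theorem 1) and construct such a computation (Theorems 2 and 3). The construction borrows two ideas. One is the control-theoretic link between log-determinants and sums of unstable exponents [10]. The other is the approximation of operator determinants by principal minors, in the form due to Li and Thom [11].

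Section II deals with one-dimensional coupled map lattices, including the logistic lattice. Section III deals with general lattices, and Section IV states what remains open.

## II. One-dimensional coupled map lattices

Consider the ring

$$x_i^{t+1}=\sum_{k=-l}^{r}c_k\,f(x_{i+k}^t),\qquad c_k\ge0,\quad\sum_k c_k=1.\tag{3}$$

We assume that $l,r\ge1$, that $c_{-l}c_r>0$, and that the indices with $c_k>0$ have greatest common divisor 1. This excludes only one-way couplings and those which split into independent sub-lattices. The diffusive lattice has $c_0=1-\varepsilon$ and $c_{\pm1}=\varepsilon/2$.

Write $n=N_s$, always with $n\le N-\max(l,r)$. The sub-system Jacobian is $M_nD(t)$. Here $M_n$ is the leading $n\times n$ block of $M=(c_{j-i})_{i,j\ge1}$, and $D(t)$ is the diagonal matrix of the *multipliers* $a_i^t=f'(x_i^t)$.

Let $P=M_nD(T)\cdots M_nD(1)$. The finite-time exponents are the eigenvalues of $(2T)^{-1}\ln P^\top P$, and their limits are the $\lambda_j(n)$. The value $-\infty$ is allowed. Interleaving means that

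$$\lambda_j(n+1)\ge\lambda_j(n)\ge\lambda_{j+1}(n+1),\qquad 1\le j\le n.\tag{4}$$

We shall see that (4) is governed by the *coupling polynomial* $C(\zeta)=\sum_kc_k\zeta^{k+l}$.

### A. Interleaving for multipliers of one sign

A matrix is totally nonnegative (TN) if all its minors are nonnegative, and totally positive (TP) if they are all positive. We use three classical facts.

* Both classes are closed under products, and every TN matrix is a limit of TP matrices [4].
* A TP matrix has simple positive eigenvalues. So does any product of nonsingular TN matrices with positive sub- and super-diagonals [3].
* The Toeplitz matrix $M$ is TN if and only if all zeros of $C$ are real [12].

Let $A_1,\dots,A_T$ be TN matrices of order $n+1$, with leading blocks $A_t'$ of order $n$. Let $\mu_j$ and $\mu_j'$ be the eigenvalues of $A_T\cdots A_1$ and $A_T'\cdots A_1'$, in decreasing order. We claim that

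$$\mu_j\ge\mu_j'\ge\mu_{j+1}.\tag{5}$$

By continuity we may take all factors to be TP. Apply Perron's theorem to the exterior powers of the product. Its right eigenvectors $u_j$ can then be signed so that each $u_1\wedge\dots\wedge u_k$ has positive coordinates. The dual basis $v_j$ of left eigenvectors has the same property.

Let $e$ be the last coordinate vector. Duality gives

$$e^\top u_j=\langle v_1\wedge\dots\wedge v_{j-1}\wedge e,\;u_1\wedge\dots\wedge u_j\rangle>0,$$

because the first wedge is nonzero and has nonnegative coordinates. Likewise $e^\top v_j>0$. The transported vectors

$$u_j^t=A_t\cdots A_1u_j,\qquad v_j^t=A_{t+1}^\top\cdots A_T^\top v_j$$

also have positive initial wedges, and they are dual up to the factors $\mu_j>0$. Hence their last components are positive too.

A variation $\delta A_t$ changes $\mu_j$, to first order, by $(v_j^t)^\top\delta A_t\,u_j^{t-1}$. For $\delta A_t=A_tee^\top$ and $\delta A_t=ee^\top$ this equals, respectively,

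$$(e^\top v_j^{t-1})(e^\top u_j^{t-1})>0,\qquad (e^\top v_j^{t})(e^\top u_j^{t-1})>0.$$

Thus shrinking the last column of a factor lowers every eigenvalue, and increasing its last diagonal entry raises every eigenvalue. Both operations preserve total positivity.

First shrink the last columns of all the factors to zero. The eigenvalues decrease to $\mu_1',\dots,\mu_n',0$, so $\mu_j\ge\mu_j'$.

Next, starting again from the original factors, replace each $A_t$ by $A_t+\theta ee^\top$ and let $\theta\to\infty$. The inverse of this matrix tends to $(A_t')^{-1}\oplus0$. The eigenvalues therefore increase to $\infty,\mu_1',\dots,\mu_n'$, so $\mu_{j+1}\le\mu_j'$. This proves (5).

Now suppose that $C$ has only real zeros, and that at each time the multipliers share a sign, with zeros allowed. Up to that sign each Jacobian block is TN, so $P^\top P$ is a product of $2T$ TN matrices. By (5), the inequalities (4) hold at every finite time, and hence in the limit.

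### B. Necessity of the condition on the coupling

Any time-periodic array of multipliers $a_i^t$ occurs along a periodic orbit of (3). To see this, take a large ring and choose time-periodic numbers $y_i^t$ generically, so that the points $x_i^{t+1}=\sum_kc_ky_{i+k}^t$ in one period are distinct. Hermite interpolation gives a polynomial with $f(x_i^t)=y_i^t$ and $f'(x_i^t)=a_i^t$. Multiplying all the $a_i^t$ by a small positive constant makes the orbit attracting and does not affect (4).

Assume, then, that (4) holds for all $n$ and all periodic arrays of positive multipliers. We show in three steps that $M$ is TN.

*Step 1: every $M_k$ is nonsingular.* Take all multipliers equal to 1. If $\det M_k=0$, then $\lambda_k(k)=-\infty$, and (4) forces $\det M_n=0$ for all $n\ge k$.

Solutions of $\sum_jc_ju_{i+j}=0$ are propagated by an invertible companion matrix $W$ acting on $(u_{i-l},\dots,u_{i+r-1})$. The matrix $M_n$ is singular exactly when the trailing $r\times r$ minor of $W^n$ vanishes. This minor is an entry of $(\wedge^rW)^n$, so it satisfies a linear recurrence in $n$ that can be run backwards. It equals 1 at $n=0$, and so it cannot vanish for all large $n$. This proves the claim. In particular $c_0>0$.

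*Step 2: closed walks cannot cancel.* Fix $k$ and let $I_0=\{1,\dots,k\}$. A *walk* is a sequence of $k$-element sets of sites. A step from $I$ to $I'$ has weight $\det M[I',I]$, the minor with rows $I'$ and columns $I$. The weight of a walk is the product of the weights of its steps.

Suppose that two walks of length $T$ from $I_0$ to $I_0$ have weights of opposite sign. Choose $n$ so that both lie in $\{1,\dots,n\}$, and put

$$g=\det\big(M_nD(T-1)M_n\cdots D(1)M_n\big)[I_0,I_0].$$

By the Cauchy–Binet formula, $g$ is the sum over all such walks $(I_t)$ of their weights times $\prod_{0<t<T}\prod_{i\in I_t}a_i^t$. Taking the multipliers equal to 1 on one walk and small elsewhere gives $g$ the sign of that walk. By continuity, $g=0$ for some positive $D(1),\dots,D(T-1)$.

Complete the period with a matrix $D(0)$ equal to 1 on $I_0$ and to $\theta$ elsewhere. As $\theta\to0$, the $k$th exterior power of the product over one period tends to a matrix supported on column $I_0$. Its diagonal entry there is $g=0$, so it is nilpotent. Hence

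$$\lambda_1(n)+\dots+\lambda_k(n)\to-\infty .$$

But (4) bounds this sum below by $\lambda_1(k)+\dots+\lambda_k(k)$, which is independent of $\theta$ and is finite by Step 1. So two such walks cannot exist. This step uses nothing about $M$ except $\det M_k\ne0$.

*Step 3: any two sets are joined by positive walks of every large length.* Regard a set as $k$ particles. The longest allowed jumps are $+l$ and $-r$. Consider the following steps, where $0\le m\le k$:

1. The lowest $m$ particles jump by $-r$ and the others by $+l$.
2. The lowest $m$ particles jump by $+l$ and the others by $-r$, provided their order is preserved.
3. All gaps exceed $l+r$, and each particle makes any allowed jump, possibly of length zero.

In each case the order-preserving matching is the only nonzero term of the minor, so the weight is positive. For the first two types this follows by induction from the outermost particles, since the jumps are extremal. For the third, the particles have disjoint ranges.

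The allowed jumps have both signs and greatest common divisor 1. Fixed finite sequences of them therefore move one particle by $+1$ or by $-1$. Call a set *sparse* if its gaps and its least element exceed a constant so large that these sequences are steps of type 3 while the other particles wait. Any two sparse sets are joined by unit moves through sparse sets.

Steps of type 1 lead from any set to a sparse one: first use $m=0$ to move far to the right, then widen each gap in turn. Steps of type 2, read backwards, do the same, so every set can be reached from a sparse one. Waiting at a sparse set adjusts the length. This completes Step 3.

If some minor $\det M[I',I]$ were negative, Step 3 would extend it to a negative closed walk through $I_0$. It would also supply a positive closed walk of the same length, contradicting Step 2. Hence $M$ is TN, and we have proved the following.

**Theorem 1.** *For the lattice (3) the following are equivalent.*

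*(a) The coupling polynomial has only real zeros.*

*(b) For every local map and every orbit whose multipliers share a sign at each time, (4) holds for all sub-system sizes, at every finite time and in the limit whenever it exists.*

*(c) For every lattice size and every polynomial local map, (4) holds along all attracting periodic orbits with positive multipliers.*

For diffusive coupling, (a) reads $\varepsilon\le1/2$. Part (b) then covers every orbit, however chaotic, of any map with increasing branches. Examples are nonlinear expanding maps taken modulo 1 and Pomeau–Manneville maps.

Inequality (5) also gives interleaving for the chains $\dot x_i=F(x_i,t)+\nu(x_{i-1}-2x_i+x_{i+1})$, with $\nu>0$ and any smooth $F$. Their tangent propagators are limits of products of Euler steps, and these steps are TN when the step size is small.

### C. Failure of interleaving for coupled logistic maps

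The main example of [1] is the diffusive lattice with $f(x)=4x(1-x)$, whose multipliers change sign. Exact interleaving can fail there at both strong and weak coupling.

*Strong coupling.* Let $1/2<\varepsilon\le1$, and let $f$ be any map with $|f'|\le K$. Take any orbit whose exponents exist and along which $\ln|a_i^t|$ has the same finite time average $\chi$ at every site. With $\cos\theta=(1-\varepsilon)/\varepsilon$ we have

$$\sum_j\lambda_j(n)=n\chi+\ln|\det M_n|,\qquad \det M_n=\Big(\frac\varepsilon2\Big)^n\frac{\sin(n+1)\theta}{\sin\theta}.$$

Sum the right-hand inequalities in (4) and use $\lambda_1(n+1)\le\ln K$. This gives

$$\varepsilon e^{\chi}\,|\sin(n+2)\theta|\le2K\,|\sin(n+1)\theta|.$$

The inequality is false whenever $(n+1)\theta$ is close enough to a multiple of $\pi$. Thus *along every such orbit, interleaving fails for a sequence of sizes with bounded gaps.* For $\varepsilon$ near 1 the angle $\theta$ is near $\pi/2$, and the first sizes singled out are odd. This agrees with the alternating failures reported in [1] for $\varepsilon=0.95$.

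*Weak coupling.* Let $0<\varepsilon\le1/6$ and $q=1/(1-2\varepsilon)$. In the variable $a=4-8x$ the logistic map is $a\mapsto a^2/2-4$. Substitution shows that a ring of even length has the zigzag orbit

$$a_i^t=-q+(-1)^{i+t}\beta,\qquad \beta^2=8-2q-q^2 .$$

It satisfies $|a_i^t|<4$, so that $0<x_i^t<1$. Put $\gamma=\beta^2-q^2\ge1/2$.

Multiplication by $(-1)^{i+1}$ exchanges the sine modes $j$ and $n+1-j$ of $M_n$. Their eigenvalues are $\phi_\pm=1-\varepsilon\pm\varepsilon\cos\frac{\pi j}{n+1}$. On their span, two time steps act as the square of

$$\begin{pmatrix}\phi_+&0\\0&-\phi_-\end{pmatrix}\begin{pmatrix}-q&\beta\\ \beta&-q\end{pmatrix}.$$

This matrix has trace at most $1/2$ in modulus and determinant $\gamma\phi_+\phi_-\ge1/3$. Its eigenvalues are therefore complex conjugates. Including the unpaired middle mode for odd $n$, the exponents are

$$\frac12\ln\Big[\gamma\Big((1-\varepsilon)^2-\varepsilon^2\cos^2\frac{\pi j}{n+1}\Big)\Big],\qquad j=1,\dots,n .$$

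The spectrum of size $n+1$ has $\lfloor(n+1)/2\rfloor$ double exponents. By (4), each would have to occur at size $n$. None does, because $n+1$ and $n+2$ are coprime. Hence *at every size, at least half of the exponents violate (4)*. In particular, interleaving cannot follow from a general extension of the multiplicative ergodic theorem, a possibility raised in [1].

### D. Exact rescaling for mirror-symmetric states

The factor proposed in [1] is exact for a class of inhomogeneous orbits. Take diffusive coupling with $\varepsilon\le1/2$, and two sizes with $n'+1=m(n+1)$. Suppose that the multipliers are positive and symmetric about each site divisible by $n+1$. On a ring whose length is a multiple of $2(n+1)$ the dynamics preserves such mirror symmetry, and the motion between the mirrors is unrestricted.

Vectors that are odd about each mirror form an invariant subspace of $M_{n'}$ and $D(t)$. On it these matrices act as the sub-system of size $n$. So the eigenvalues of the smaller $P^\top P$ occur among those of the larger.

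Deform the multipliers linearly to 1. The larger matrix has simple eigenvalues throughout, by the second fact in Section II A, so the positions of the shared eigenvalues do not change. At the end they are identified by $\cos\frac{\pi j}{n+1}=\cos\frac{\pi mj}{n'+1}$. Therefore

$$\lambda_{mj}(n')=\lambda_j(n),\qquad m=\frac{n'+1}{n+1}.\tag{6}$$

## III. General extended systems

### A. Interleaving in two or more dimensions

The square lattice of [1] has weight $\alpha=1-\varepsilon$ on the site itself and $\beta=\varepsilon/8$ on each of its eight neighbours. In both orderings used there, sites 1 and 2 are adjacent. Let $y$ be adjacent to both. The walk

$$\{1,2\}\to\{1,y\}\to\{2,y\}\to\{1,2\}$$

has weight $-\beta^3(\alpha-\beta)^3$. Resting at $\{1,2\}$ for three steps has weight $(\alpha^2-\beta^2)^3$. These have opposite signs for all $0<\varepsilon\le1$ except $\varepsilon=8/9$. By Step 2, interleaving fails for some orbit with positive multipliers.

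The obstruction is general. On $\mathbb Z^d$ with $d\ge2$, take any nonnegative finite-range coupling such that $c_0>c_k$ for $k\ne0$ and every lattice vector is a sum of allowed jumps. Order the sites arbitrarily. Then $\det M_2>0$.

Choose a linear functional that distinguishes the first two sites. Using jumps that are extremal for it, two particles can be separated and brought back as in Step 3, with a unique matching at each step. While far apart they can be carried around one another, since $d\ge2$. They can thus return, in the same number of steps, either in place or exchanged. These two walks have opposite signs, so Step 2 applies. *No ordering of the sites gives interleaving for all positive multipliers.*

### B. A rescaling that converges in every state

Truncation can also give the wrong limit. Take a nearest-neighbour chain with multipliers 1 and $c_1\ne c_{-1}$. All truncated exponents lie below $\ln(c_0+2\sqrt{c_1c_{-1}})<0$, whereas the true LS extends up to 0. This is a familiar property of Toeplitz matrices [13], and no rescaling of the index can repair it.

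We now allow any dynamics on $\mathbb Z^d$, or on a periodic cube, which we call a torus. We assume only that:

* the Jacobians satisfy $\|J(t)\|\le K$;
* $J_{xy}(t)=0$ when $|x-y|_\infty>R$, for some integer $R\ge1$;
* their law is invariant under translations in space and time.

Averages over this law are written $\mathbb E$. We take one variable per site. With several, entries become blocks and the error terms are multiplied by the number of variables per site.

*The whole spectrum.* Put $z=e^{-s}$, $\kappa=\ln(1+zK)$ and $V(Y)=\frac12\ln\det(1+Y^\top Y)$. Then $e^{2V(Y)}$ is the sum of the squares of all minors of $Y$. The Cauchy–Binet formula and the interlacing of singular values give

$$V(YY')\le V(Y)+V(Y'),$$

$$|V(Y)-V(Y')|\le\operatorname{rank}(Y-Y')\,\ln\big(1+\max(\|Y\|,\|Y'\|)\big).\tag{7}$$

Let $P_T^A$ be the product of $T$ Jacobians, each truncated to the set $A$. Define

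$$\Phi_T(s)=\lim_Q\frac{\mathbb E\,V(z^TP_T^Q)}{T|Q|},\qquad \Phi(s)=\lim_{T\to\infty}\Phi_T(s)=\inf_T\Phi_T(s).$$

Here $Q$ is the whole torus, or runs through growing cubes in $\mathbb Z^d$. In the latter case, polynomial approximation of the logarithm shows that the first limit exists. It equals $\frac1{2T}\mathbb E[\ln(1+z^{2T}P_T^\top P_T)]_{00}$, where $P_T$ is the untruncated product. The second limit exists by subadditivity.

On a torus, $\Phi$ is the average of (1). On $\mathbb Z^d$ it describes the spectrum of the infinite system in the sense of [7,8], and (2) defines the corresponding densities.

*The sub-system computation.* Fix a finite set $A$. Let $J'=J[A,A]$ be the usual block, and let $B=J[A,A^c]$ contain the couplings that truncation discards. Starting from $X(0)=1$, iterate

$$\Pi(t)=1+z^2\big[J'(t)X(t-1)J'(t)^\top+B(t)B(t)^\top\big],\qquad X(t)=1-\Pi(t)^{-1},\tag{8}$$

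and set

$$\sigma_T(A)=\frac12\sum_{t=1}^T\ln\det\Pi(t),\qquad S_A(s)=\lim_{T\to\infty}\frac{\mathbb E\,\sigma_T(A)}T .$$

Recursion (8) is a Kalman filter in which the neighbouring sites act as noise, a picture suggested informally in [1]. For each $s$ it costs $O(|A|^3)$ operations per step.

To analyse it, introduce the space-time operators

$$(H\xi)(t)=\xi(t)-zJ(t)\xi(t-1),\qquad G=HH^\top .$$

The restriction $G_{A,T}$ of $G$ to $A\times\{1,\dots,T\}$ is block tridiagonal. Its diagonal blocks are $1+z^2(J'J'^\top+BB^\top)$ and its sub-diagonal blocks are $-zJ'$. The $\Pi(t)$ are its pivots, so

$$\sigma_T(A)=\tfrac12\ln\det G_{A,T}.$$

Logarithms of principal minors of a positive definite matrix are submodular, by the Hadamard–Fischer inequality [14]. That is, the gain from adding an index decreases as the set grows. In particular $\sigma_T(A)\le\kappa T|A|$, and the limit defining $S_A$ exists and equals the infimum over $T$.

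Let $G^0$ and $\sigma_T^0$ be the same objects with $B=0$. The relevant rows of $H$ then have the form $(F\;U)$. Here $F$ holds the columns at time 0, and $U$ is unit triangular with $\|U^{-1}\|\le(1+zK)^{T-1}$. The blocks of $U^{-1}F$ are $-z^tP_t^A$. Therefore

$$\sigma_T(A)\ge\sigma_T^0(A)=\frac12\ln\det\sum_{t=0}^Tz^{2t}(P_t^A)^\top P_t^A\ge V(z^TP_T^A).\tag{9}$$

*Lower bound on $S_A$.* We use Shearer's covering argument. Order the sites of $Q$, and let $g_x$ be the gain in $\sigma_T$ when $x$ is added to its predecessors. Submodularity gives $\sigma_T(A')\ge\sum_{x\in A'}g_x$ for every $A'\subset Q$.

The translates of $A$ cover each site exactly $|A|$ times. Hence

$$\sum_y\sigma_T\big((A+y)\cap Q\big)\ge|A|\,\sigma_T(Q).$$

Only $o(|Q|)$ translates cross the boundary of $Q$, and none do on a torus. Averaging and using (9) gives $\mathbb E\sigma_T(A)\ge|A|T\Phi_T\ge|A|T\Phi$.

*Upper bound on $S_A$.* Let $A$ be a cube of side $L$, and let $T=km$ with $m\le L$. We make three estimates.

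First, $G_{A,T}-G_{A,T}^0$ has norm at most $(zK)^2$ and rank at most $2dRT|A|/L$. Since $G^0_{A,T}\ge UU^\top$, each unit of rank adds at most $\ln(1+zK\|U^{-1}\|)\le\kappa T$ to $\sigma_T^0$. Thus

$$\sigma_T(A)\le\sigma_T^0(A)+2dR\kappa T^2|A|/L .$$

Second, the matrix sum in (9) is at most $e^{2\kappa m}$ times the sum of its terms with $t=0,m,\dots,km$. The latter sum is the one that (9) assigns to the $m$-step matrices $Y_i=z^mJ'(im)\cdots J'(im-m+1)$. Its determinant is therefore that of a positive matrix with diagonal blocks $1+Y_iY_i^\top$. Fischer's inequality gives

$$\sigma_T^0(A)\le\kappa m|A|+\sum_{i=1}^kV(Y_i).$$

Third, tile $Q$ by translates of $A$. The matrix $P_m^Q$ differs from the direct sum of the products for the tiles in at most a fraction $2dRm/L$ of its rows. By (7),

$$\frac{\mathbb E\,V(Y_i)}{m|A|}\le\Phi_m+\frac{2dR\kappa m}L .$$

Together these estimates give

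$$\frac{S_A}{|A|}\le\Phi_m+\frac\kappa k+\frac{2dR\kappa(k+1)m}L .$$

Choose $k=\lceil\sqrt{L/m}\,\rceil$, so that $k+1\le3\sqrt{L/m}$. If $A$ is the whole torus, the boundary terms are absent and we may instead let $k\to\infty$ and then $m\to\infty$. We obtain:

**Theorem 2.** *For every finite set $A$ and every $s$,*

$$\Phi(s)\le S_A(s)/|A|,$$

*with equality if $A$ is the whole torus. If $A$ is a cube of side $L$ (dividing the side of the torus, if there is one), then for $1\le m\le L$,*

$$\frac{S_A(s)}{|A|}\le\Phi_m(s)+7dR\,\ln(1+Ke^{-s})\sqrt{\frac mL}.\tag{10}$$

*In particular, on $\mathbb Z^d$ we have $S_A(s)/|A|\to\Phi(s)$ as $L\to\infty$.*

No mixing, noise, reflection symmetry or invertibility is needed. The theorem applies, for instance, to every translation-invariant stationary state of the logistic lattices in [1].

### C. Estimates of the spectrum, entropy and dimension

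The parameter $z$ enters $H$ through conjugation by $\operatorname{diag}(z^t)$. Each maximal minor of the rows $A\times\{1,\dots,T\}$ of $H$ is therefore a monomial in $z$. By Cauchy–Binet, $\det G_{A,T}$ is a sum of exponentials of $s$ with nonnegative coefficients. Hence $S_A$ is convex.

Derivatives of convergent convex functions converge wherever the limit is differentiable. So on $\mathbb Z^d$ the quantity $-S_A'(s)/|A|$ tends to the fraction of exponents above $s$, at every continuity point of that fraction. This recovers the whole distribution of exponents.

By (2) and Theorem 2, a lattice of any size in an ergodic state satisfies

$$\frac hN\le\frac{S_A(0)}{|A|},\qquad \frac{D_L}N\le\inf_{s<0}\frac{S_A(s)}{|A|\,|s|}.\tag{11}$$

On $\mathbb Z^d$ both bounds converge to the true densities, since pointwise convergence from above implies convergence of infima.

Under conditions (a) and (b) of Theorem 1 there is a complementary lower bound. Up to an overall sign, every minor of $P_T^Q$ is then a polynomial in the $|a_i^t|$ with nonnegative coefficients. Divide $\mathbb Z$ into blocks of length $n$ separated by gaps of length $b=\max(l,r)$. Set the multipliers in the gaps to zero and delete the corresponding rows. This lowers $V$ and leaves the direct sum of the block products. Letting $Q$ and then $T$ grow, we find

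$$\frac1{n+b}\,\mathbb E\sum_{j=1}^n(\lambda_j(n)-s)_+\;\le\;\Phi(s)\;\le\;\frac{S_{\{1,\dots,n\}}(s)}n .\tag{12}$$

For diffusive coupling $b=1$. In this class, dividing the sub-system entropy by the length $N_s+1$ of [1] thus gives a rigorous lower bound on its density.

### D. Faster convergence from differences

Boundary effects can be reduced by taking differences, as is done for conditional entropies in [9]. Let $A_L$ consist of the sites of $[-L,L]^d$ that precede the origin lexicographically, and put

$$\Delta_L=S_{A_L\cup\{0\}}-S_{A_L}.$$

In one dimension this compares two consecutive sub-system sizes. Assume that $L\ge R$ and that the torus, if there is one, has side greater than $4L$.

By submodularity, $\Delta_L$ decreases with $L$. On $\mathbb Z^d$, order $Q$ lexicographically. Away from the boundary each gain $g_x$ is at most the gain from adding $x$ to $A_L+x$, and the remaining gains are at most $\kappa T$. With (9) this gives $\Delta_L\ge\Phi$.

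For the opposite bound, replace $G$ by $G+\delta$ and call the resulting difference $\Delta_L^\delta$. Schur complements are monotone, so $\Delta_L\le\Delta_L^\delta$. Define

$$\Phi^\delta=\tfrac12\,\mathbb E[\ln(G+\delta)]_{00},$$

where the diagonal entry is taken at the space-time origin. For $\delta>0$, subadditivity and polynomial approximation give

$$\Phi^\delta=\inf_{Q,T}\frac{\mathbb E\ln\det(G_{Q,T}+\delta)}{2T|Q|}.$$

At $\delta=0$ this infimum equals $\Phi$, by Theorem 2. Exchanging the infima over $\delta$ and $(Q,T)$, as in [11], shows that $\Phi^\delta\downarrow\Phi^0=\Phi$.

Suppose now that the spectrum of $G+\delta$ lies in $[\alpha,\beta]$, with $0<\alpha<\beta$. We use Chebyshev approximation, a standard tool for band matrices [15]. Put

$$x=\frac{\beta+\alpha}2-\frac{\beta-\alpha}2\cos\varphi,\qquad w=\frac{\sqrt\beta-\sqrt\alpha}{\sqrt\beta+\sqrt\alpha}.$$

Then

$$\ln x=\text{const}-2\sum_{k\ge1}\frac{w^k}k\cos k\varphi .$$

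Split this series into a polynomial in $x$ of degree $p=\lfloor L/R\rfloor$ and a remainder $\psi$. With $\eta=w^{L/R}/(1-w)$, the remainder has supremum norm at most $2\eta$ and total variation at most $4\eta$.

For $k\le p$, the difference $\operatorname{tr}G_{A_L\cup\{0\},T}^k-\operatorname{tr}G_{A_L,T}^k$ is a sum over closed paths that visit site 0. Each step has spatial length at most $2R$, so such a path has diameter at most $L$. The sum therefore runs over exactly those paths whose lexicographically last site is 0, one from each class of spatial translates. Its average, divided by $T$, tends to $\mathbb E[G^k]_{00}$. Thus the polynomial contributes equally to $\Delta_L^\delta$ and to $\Phi^\delta$.

By Cauchy's interlace theorem, deleting one row and column changes the trace of $\psi$ by at most $6\eta$. We delete $T$ of them and divide by $2T$, so $\psi$ contributes at most $3\eta$ in modulus to $\Delta_L^\delta$. It contributes at most $\eta$ to $\Phi^\delta$. Hence $|\Delta_L^\delta-\Phi^\delta|\le4\eta$, which yields:

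**Theorem 3.** *On $\mathbb Z^d$, for every $\delta>0$,*

$$\Phi\le\Delta_L\le\Phi^\delta+\frac{4w^{L/R}}{1-w},\tag{13}$$

*and $\Delta_L$ decreases to $\Phi$. If $H$ has a uniformly bounded inverse, one may take $\delta=0$. Then*

$$|\Delta_L-\Phi|\le\frac{4w^{L/R}}{1-w}\tag{14}$$

*on $\mathbb Z^d$ and on every torus of side greater than $4L$.*

At $s=0$, invertibility of $H$ is Mather's criterion for uniform hyperbolicity [16]. A Neumann series shows that it holds, uniformly in the lattice size, for weakly coupled Anosov maps. For these, $\Delta_L(0)$ gives $h/N$ with an error exponentially small in $L$.

As an example without a spectral gap, take a constant Jacobian with Fourier symbol $\hat J$, and put $u=z|\hat J|$. The symbol of $G$ is $|e^{i\omega}-z\hat J|^2$. The average of $(G+\delta)^{-1}$ over $\omega$ is at most $((1-u)^2+\delta)^{-1/2}$. Integrating in $\delta$ and averaging over wave numbers gives

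$$\Phi^\delta-\Phi\le\Big\langle\frac{\delta}{\sqrt{(1-u)^2+\delta}}\Big\rangle .$$

If the density of exponents is bounded near $s$, this is $O(\delta\ln(1/\delta))$. Taking $\sqrt\delta$ to be a large multiple of $(\ln L)/L$ in (13) yields

$$\Delta_L-\Phi=O(L^{-2}\ln^3L).$$

This holds in every dimension and for every finite-range coupling, including the asymmetric ones for which truncation has the wrong limit.

## IV. Conclusions

For one-dimensional lattices with multipliers of one sign, the real zeros of the coupling polynomial decide interleaving. When all the zeros are real, it holds along every orbit and at every finite time. Otherwise two histories of a tangent volume can cancel, and some periodic orbit violates it. In higher dimensions the exchange of two particles produces such a cancellation.

For rescaling, retaining the single term $BB^\top$ in (8) gives rigorous bounds for lattices of any size, and convergence in every translation-invariant state.

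Two questions are not settled here. We have not decided whether interleaving holds for the natural chaotic state of the logistic lattice at $\varepsilon\le1/2$. Section II C shows that a proof would have to use properties of that state. Also, our limit is the spectrum of the infinite lattice. Outside the hyperbolic case we do not claim that the spectra of growing finite lattices tend to it. That is the separate problem of exchanging the time and volume limits [7,17].
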